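\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\ee{{\rm{e}}}

\begin{document}

\title[Liouville property on lamplighter groups]
{Liouville property and quasi-isometries\\ of lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the lamplighter group $\ZZ_2\wr\ZZ^d$ with $d\geq 3$, all of whose Cayley graphs carry nonconstant bounded harmonic functions. We prove that $G$ is nevertheless quasi-isometric to a graph of bounded degree on which every bounded harmonic function is constant. In fact, on a Cayley graph of a subgroup of finite index, an arbitrarily small perturbation of the conductances, vanishing at infinity, makes the Poisson boundary trivial. We also treat wreath products over any group of polynomial growth of degree at least three, infinite lamp groups and iterated wreath products.
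\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $A$ and $H$ be finitely generated groups, with $A$ nontrivial, and let $G$ be the wreath product
$$
A\wr H=\Big(\bigoplus_H A\Big)\rtimes H\,.
$$
An element of $G$ consists of a position in $H$ and a configuration of lamps with values in $A$. A lamp is \emph{off} if its value is the identity $1$, and \emph{lit} otherwise; only finitely many lamps are lit. We assume that $H$ has polynomial growth of degree $d\geq 3$. The basic example is the lamplighter group $\ZZ_2\wr\ZZ^d$.

\begin{definition}
A \emph{network} is a connected, locally finite graph whose edges carry positive conductances $c(\omega,\omega')=c(\omega',\omega)$. A function $h$ on its vertices is \emph{harmonic} if
\begin{equation}\label{gen}
\cL h(\omega)=\sum_{\omega'}c(\omega,\omega')\,\big(h(\omega')-h(\omega)\big)
\end{equation}
vanishes for all $\omega$. The network is \emph{Liouville} if all its bounded harmonic functions are constant. A graph is regarded as a network with unit conductances.
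\end{definition}

V.A.~Kaimanovich and A.M.~Vershik \cite{KV} observed that the amenable group $\ZZ_2\wr\ZZ^d$ is not Liouville when $d\geq3$. The position of the random walk is transient, so that each lamp has a final value, and the law of this value is a nonconstant harmonic function of the starting point. The same argument applies to every Cayley graph of $G$. For $\ZZ_2\wr\ZZ^d$, the final configuration is the whole Poisson boundary, as shown by A.~Erschler \cite{E} for $d\geq5$ and by R.~Lyons and Y.~Peres \cite{LP} for $d\geq 3$.

Transience is preserved by bounded changes of the conductances and by quasi-isometries of graphs of bounded degree. One might therefore expect the bounded harmonic functions on $G$ to survive such changes. As far as we know, this stability problem was open even for $\ZZ_2\wr\ZZ^3$. Our result answers it in the negative.

\begin{theorem}\label{main}
Assume that $A$ has a Liouville Cayley graph, as is the case if $A$ is finite or abelian, and let $G=A\wr H$.
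\begin{itemize}
\item[(i)] Some subgroup of finite index in $G$ has a Cayley graph which, for every $\varepsilon>0$, is Liouville for a suitable choice of conductances in $[1-\varepsilon,1+\varepsilon]$. If $A$ is finite, the conductances can also be made to tend to $1$ at infinity.
\item[(ii)] The group $G$ is quasi-isometric to a Liouville graph of bounded degree. So is each iterated wreath product $(\cdots(A\wr H_1)\wr\cdots)\wr H_n$, where the groups $H_i$ have polynomial growth of degree at least $3$.
\end{itemize}
\end{theorem}

\begin{remark}
For some groups, such as $\ZZ_2^3\wr\ZZ^3$, the subgroup in (i) can be taken to be $G$ itself. Our conductances are not invariant under translation, and the theorem says nothing about the dependence of the Liouville property of a Cayley graph on the generating set.
\end{remark}

We now describe some earlier work on instability, and the origin of the ideas used below.

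T.~Lyons \cite{L} found the first pairs of quasi-isometric networks and manifolds of which exactly one is Liouville, and I.~Benjamini \cite{B} gave examples of polynomial growth. These spaces were built for the purpose and are not Cayley graphs.

For Cayley graphs, Benjamini and D.~Revelle \cite{BR} proved that the Green function and the recurrence of sets can be unstable on groups with the Liouville property. Benjamini and G.~Kozma \cite{BK} constructed nonamenable Liouville graphs, and raised the analogue for nonamenable groups of the problem considered here. For invariant random walks on group extensions, the relation between recurrence of a quotient and the Liouville property goes back to \cite{KV}; see A.~Gournay \cite{Go} for recent results.

We shall make the position of the lamplighter recurrent, by giving it a small push towards the origin whenever it lights a lamp. This imitates the excited random walk of Benjamini and D.B.~Wilson \cite{BW}, and in particular the walk on $\ZZ^d$ excited towards the origin, whose recurrence was announced by Kozma. As in the work of M.~Zerner \cite{Z}, we obtain martingales by compensating for the drift already received. Excited walks are not reversible, whereas in our setting a lamp can be switched off again, and it then returns the push. Moreover, recurrence does not by itself give the Liouville property once the conductances depend on the lamps. For this reason, the perturbation is placed in a sequence of annuli, each of which ceases to act when a lamp beyond it is lit.

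We write $f\lesssim g$ if $f\leq Cg$, and $f\sim g$ if also $g\lesssim f$. The constants $C$ may depend on the graphs involved and on $\varepsilon$, but never on the radii $r,R,\rho$ or on the parameter $M$ used below.

\section{The tilted lamplighter walk}\label{tilt}

We begin by choosing the subgroup. By Gromov's theorem \cite{Gr}, $H$ contains a torsion-free nilpotent subgroup of finite index. The latter has subgroups of arbitrarily large finite index, each generated by a bounded number of elements. Hence for some $m$ there is a torsion-free subgroup $H_0$ of index $m$ in $H$, generated by $m$ elements $s_1,\dots,s_m$ such that the $2m$ elements $s_i^{\pm1}$ are distinct. The group
$$
G_0=\Big(\bigoplus_HA\Big)\rtimes H_0\simeq A^m\wr H_0
$$
has index $m$ in $G$.

Let $E$ be the set of edges $e=(e^-,e^+)=(x,xs_i)$ of the Cayley graph of $H_0$. We write $o$ for the identity of $H_0$, $|x|$ for the word length, $B_r=\{x:|x|\leq r\}$, and $E_r$ for the set of edges with both endpoints in $B_r$. Then $|B_r|\sim r^d$ for $r\geq 1$. For a function $F$ on $H_0$, we set
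$$
dF(e)=F(e^+)-F(e^-)\qquad\text{and}\qquad \Delta F(x)=\sum_{y}\big(F(y)-F(x)\big)\,,
$$
where $y$ runs over the neighbours of $x$.

Let $g_z$ be the Green function with pole $z$, so that $\Delta g_z=-\delta_z$, and let $g=g_o$. Then $g_z(x)=g(z^{-1}x)\leq g(o)$. Summing the Gaussian bounds and the gradient bound of W.~Hebisch and L.~Saloff-Coste \cite[Theorem 5.1]{HS} for the lazy random walk, one has
\begin{equation}\label{green}
g(x)\sim(1+|x|)^{2-d}\qquad\text{and}\qquad |dg(e)|\lesssim(1+|e^-|)^{1-d}\,.
\end{equation}
In particular, $\sum_e dg(e)^2<\infty$. If $V\subset H_0$ and $W\subset E$ have at most $N$ elements, then
\begin{equation}\label{sums}
\sum_{x\in V}g_z(x)\lesssim N^{2/d}\qquad\text{and}\qquad\sum_{e\in W}|dg_z(e)|\lesssim N^{1/d}\,,
\end{equation}
as one sees by splitting the sums at distance $N^{1/d}$ from $z$. The gradient bound also shows that the laws at time $t$ of the continuous-time simple random walks from two given points have total variation distance tending to $0$ as $t\to\infty$. Finally, we need Varopoulos' Sobolev inequality \cite[Chapter VI]{VSC}
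\begin{equation}\label{sobolev}
\|F\|_q^2\lesssim\sum_edF(e)^2\,,\qquad q=\frac{2d}{d-2}\,,
\end{equation}
valid for finitely supported $F$.

We place the $m$ lamps belonging to $x\in H_0$ on the edges $(x,xs_i)$. This identifies $G_0$ with the set $\Omega$ of pairs $\omega=(x,\eta)$, where $x\in H_0$ and $\eta:E\to A$ has finitely many lit lamps. The lamps will move according to a symmetric, irreducible stochastic matrix $\nu$ on $A$, with finitely supported rows. We assume that for some $p_0>0$
\begin{equation}\label{nu}
\nu(a,a)\geq p_0\quad\forall a\in A\,,\qquad \nu(1,1)\leq1-p_0\,,
\end{equation}
and that all bounded $\nu$-harmonic functions are constant. By Derriennic's zero--two law \cite{D}, these assumptions imply that
\begin{equation}\label{merge}
\lim_{n\to\infty}\|\nu^n(a,\cdot)-\nu^n(b,\cdot)\|_1=0\qquad\forall a,b\in A\,.
\end{equation}

A \emph{tilt} is a function $\alpha:E\to[-\varepsilon,\varepsilon]$, where $0<\varepsilon\leq1/2$. Let $\chi$ be the indicator function of $A\setminus\{1\}$. If $\eta$ and $\eta'$ agree outside the edge $e$, and $\eta(e)=a$, $\eta'(e)=b$ with $\nu(a,b)>0$, we join $(e^-,\eta)$ to $(e^+,\eta')$ by an edge of conductance
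\begin{equation}\label{cond}
c_\alpha\big((e^-,\eta),(e^+,\eta')\big)=\frac{\nu(a,b)}{1+\alpha(e)\,(\chi(b)-\chi(a))}\,.
\end{equation}
For part (i) of the theorem, $\nu$ will be the transition matrix of the random walk on $A$ with steps uniform in $S\cup\{1\}$, where the finite symmetric set $S$ defines a Liouville Cayley graph. In this case the graph just described is a Cayley graph of $G_0$, and the conductance $c_0$ corresponding to $\alpha=0$ is constant.

By the \emph{walk} on a network we mean the continuous-time Markov chain with generator \eqref{gen}. On $\Omega$ we write it as $\omega_t=(X_t,\eta_t)$, and $\ell_t(x)$ will be the time spent by $X$ at $x$ up to time $t$. The reason for the choice \eqref{cond} is the following identity, which holds for all functions $F$ at once.

\begin{lemma}\label{lift}
Given a tilt $\alpha$ and a real function $F$ on $H_0$, define
$$
\Psi_F(x,\eta)=F(x)+\sum_{e\in E}\alpha(e)\,dF(e)\,\chi(\eta(e))\,.
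$$
Then $\cL\Psi_F(x,\eta)=\Delta F(x)$, where $\cL$ is the generator associated with $c_\alpha$.
\end{lemma}
\begin{proof}
With the notation of \eqref{cond},
$$
\Psi_F(e^+,\eta')-\Psi_F(e^-,\eta)=dF(e)\,\big[1+\alpha(e)(\chi(b)-\chi(a))\big]\,.
$$
The product of this increment and the conductance is $\nu(a,b)\,dF(e)$. Both the rows and the columns of $\nu$ have sum $1$. Thus the moves across $e$ contribute $dF(e)$ to $\cL\Psi_F$ when $x=e^-$, and $-dF(e)$ when $x=e^+$.
\end{proof}

Next, we compare the time spent at a point with the probability that an adjacent lamp is left lit.

\begin{lemma}\label{lit}
Consider the walk associated with a tilt $\alpha$, from any starting point, and let $p=(1+\varepsilon)/(1-\varepsilon)$. Let $M\geq1$, and let $T$ be the first time at which $X$ is outside a given finite set or $\max_y\ell_t(y)=M$. If $x$ is an endpoint of $e\in E$, then
$$
\EE\,\ell_T(x)\lesssim M^p\;\PP\big(\eta_T(e)\neq1\big)\,,
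$$
uniformly in $\alpha$, in the starting point and in the finite set.
\end{lemma}
\begin{proof}
Let $\sigma_1<\sigma_2<\dots$ be the times at which $X$ crosses $e$, and let $N$ be the number of them in $[0,T]$. When $X$ is at an endpoint of $e$, the total rate of crossing $e$ lies between $(1+\varepsilon)^{-1}$ and $(1-\varepsilon)^{-1}\leq2$. The time spent at the two endpoints before $T$ is at most $2M$. Therefore
\begin{equation}\label{EN}
\EE\,\ell_T(x)\leq2\,\EE N\qquad\text{and}\qquad\EE N\leq(1+4M)\,\PP(N\geq1)\,.
\end{equation}

Let $\mathcal G_n$ be the $\sigma$-field which records the walk up to and including time $\sigma_n$, except for the new value $b$ of the lamp at $e$. By \eqref{nu} and \eqref{cond}, the conditional probability given $\mathcal G_n$ that $b\neq1$ is at least $p_0/3$.

Between $\sigma_n$ and $\sigma_{n+1}$, the walk evolves like the walk for which $e$ is closed, killed at the rate of crossing $e$. The path in $H_0$ of this closed walk has a law independent of $b$, and $T$ depends only on the path in $H_0$. On the event $\{\sigma_n\leq T\}\in\mathcal G_n$, let $L$ be the time which the closed walk spends at the endpoints of $e$ between $\sigma_n$ and $T$, and set
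$$
Q_n=\EE\big[\ee^{-L/(1+\varepsilon)}\,\big|\,\mathcal G_n\big]\,.
$$
Off this event we set $Q_n=0$. Given $\mathcal G_n$ and $b$, the probability that $N=n$ is at most $Q_n$. On $\{\sigma_n\leq T\}$ it is at least $\EE[\ee^{-L/(1-\varepsilon)}\,|\,\mathcal G_n]\geq Q_n^p$, by Jensen's inequality. It follows that
$$
\PP(N\geq1)\leq\sum_n\EE\,Q_n\qquad\text{and}\qquad\PP\big(\eta_T(e)\neq1\big)\geq\frac{p_0}{3}\sum_n\EE\,Q_n^p\,.
$$
Since $\sum_n\PP(\sigma_n\leq T)=\EE N$, H\"older's inequality now gives
$$
\PP(N\geq1)^p\lesssim\PP\big(\eta_T(e)\neq1\big)\,(\EE N)^{p-1}\,.
$$
Together with \eqref{EN}, this proves the lemma.
\end{proof}

\section{Proof of part $(i)$ of Theorem \ref{main}}\label{first}

The main step is to show that a tilt supported in a single annulus suffices to send the walk back to the origin. For a positive integer $r$, let $g_*=\min_{B_{r+1}}g\sim r^{2-d}$. Because of \eqref{green}, we can fix an integer $\kappa\geq2$ such that $g(x)\leq g_*/2$ whenever $|x|=\kappa r$. We set $R=\kappa r$, and call $U_r$ the set of edges with both endpoints in $\{x:r\leq|x|\leq R\}$.

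\begin{proposition}\label{barrier}
Let $0<\varepsilon\leq1/(10d)$. For every sufficiently large $r$, there is a tilt $\alpha$ with values in $\{0,\pm\varepsilon\}$ and support in $U_r$ which has the following property. If the associated walk starts with $X_0\in B_r$ and with all lamps in $U_r$ off, then $X$ visits $o$ before reaching $\{|x|=R\}$ with probability at least $1/2$.
\end{proposition}
\begin{proof}
Set
$$
\beta=\frac1{5d}\,,\qquad\lambda=r^{d-2+\beta}\,,\qquad M=r^{1-1/(2d)}\,.
$$
The bound on $\varepsilon$ gives $p\leq1+1/(4d)$, and so
\begin{equation}\label{small}
M^p\,r^{\beta-1}\leq r^{\beta-1/(4d)}\longrightarrow0\qquad\text{as }r\to\infty\,.
\end{equation}
The function $w=r^{-2}\sum_{z\in B_R}g_z$ satisfies $\Delta w=-r^{-2}$ in $B_R$. By \eqref{sums} and translation invariance, $0\leq w\lesssim1$ and $|dw|\lesssim1/r$. We define
$$
u=-\lambda g+\gamma w\,,
$$
where $\gamma\in(0,1)$ is a small constant. Then \eqref{green} implies that
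\begin{equation}\label{du}
|du(e)|\lesssim r^{\beta-1}\qquad\forall e\in U_r\,,
\end{equation}
and we take $r$ so large that $|du|\leq1$ in $U_r$.

Call an edge $e\in U_r$ \emph{active} if $du(e)^2\geq\gamma/(2mr^2)$. We let $\alpha(e)=\varepsilon\,\mathrm{sgn}\,du(e)$ for active edges, and $\alpha(e)=0$ for all other edges. If $\gamma$ is small enough, independently of $r$, then $\gamma|dw(e)|\leq|du(e)|/2$ for all active $e$. For these edges, $-\lambda\,dg(e)$ thus has the sign of $du(e)$ and modulus at least $|du(e)|/2$. Hence
\begin{equation}\label{active}
-\alpha(e)\,dg(e)\gtrsim\frac1{\lambda r}=r^{1-d-\beta}\qquad\text{for active }e\,.
\end{equation}

Let $T$ be the first time at which $X_t=o$, or $|X_t|=R$, or $\max_y\ell_t(y)=M$. We shall bound the probabilities of the last two alternatives. Observe that $T\leq M|B_R|$ and that each $\Psi_F(\omega_t)$ is bounded for $t\leq T$, which justifies the optional stopping below. Also, $\Psi_F(\omega_0)=F(X_0)$.

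\smallskip

{\bf{Step 1.}} We first bound the number of lit lamps. Since $g$ is harmonic away from $o$, Lemma \ref{lift} shows that
$$
g(o)+\Psi_{-g}(\omega_t)=\big(g(o)-g(X_t)\big)+\sum_e\big(-\alpha(e)\,dg(e)\big)\,\chi(\eta_t(e))
$$
is a martingale up to time $T$. All terms on the right are nonnegative, and the initial value is at most $g(o)$. So there is an event $\mathcal A$ of probability at least $3/4$ on which the value at time $T$ is at most $4g(o)$. Let $W$ be the set of active edges whose lamps are lit at time $T$. From \eqref{active} we obtain
\begin{equation}\label{few}
|W|\lesssim r^{d-1+\beta}\qquad\text{on }\mathcal A\,.
\end{equation}

{\bf{Step 2.}} Here we bound the local times. Let $z\in B_R$ and $\Psi=\Psi_{g_z}$. A jump of $\Psi$ across an edge $e$ has modulus at most $2|dg_z(e)|\leq C$. For $\theta>0$ small enough, Lemma \ref{lift} and the inequality $\ee^s\leq1+s+s^2$, $|s|\leq1$, therefore yield
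$$
\ee^{-\theta\Psi}\,\cL\,\ee^{\theta\Psi}(x,\eta)\leq-\theta\,\delta_z(x)+C\theta^2\sum_{e\ni x}dg_z(e)^2\,.
$$
This means that
$$
\exp\Big(\theta\Psi(\omega_t)+\theta\ell_t(z)-C\theta^2\sum_x\ell_t(x)\sum_{e\ni x}dg_z(e)^2\Big)
$$
is a supermartingale. At time $T$ the double sum is at most $CM$. Fixing a sufficiently small constant $\theta$, we get from Markov's inequality
\begin{equation}\label{tail}
\PP\big(\Psi(\omega_T)+\ell_T(z)\geq M/2\big)\lesssim\ee^{-\theta M/2+C\theta^2M}\leq\ee^{-\theta M/4}\,.
\end{equation}
On $\mathcal A$, the estimates \eqref{sums} and \eqref{few} imply for large $r$ that
$$
|\Psi(\omega_T)|\leq g(o)+\sum_{e\in W}|dg_z(e)|\leq C\,r^{1-(1-\beta)/d}\leq M/2\,.
$$
Thus the event $\mathcal A\cap\{\ell_T(z)=M\}$ is contained in the one in \eqref{tail}. Summing over $z\in B_R$, we conclude that
\begin{equation}\label{localtime}
\PP\big(\max_y\ell_T(y)=M\big)\leq\frac14+C\,r^d\,\ee^{-\theta M/4}\,.
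\end{equation}

{\bf{Step 3.}} It remains to estimate the probability that $|X_T|=R$. We apply Lemma \ref{lift} with $F=\ee^u$, getting
\begin{equation}\label{dynkin}
\EE\,F(X_T)+J=F(X_0)+\sum_{|x|<R}\Delta F(x)\;\EE\,\ell_T(x)\,,
\end{equation}
where
$$
J=\sum_e\alpha(e)\,dF(e)\,\PP\big(\eta_T(e)\neq1\big)=\varepsilon\sum_{e\ \mathrm{active}}|dF(e)|\;\PP\big(\eta_T(e)\neq1\big)\,.
$$

Suppose that $r<|x|<R$. Then all the $2m$ edges at $x$ lie in $U_r$, and $\Delta u(x)=-\gamma r^{-2}$. The inactive ones contribute at most $\gamma r^{-2}$ to $\sum_{e\ni x}du(e)^2$, so that
$$
\begin{aligned}
\Delta F(x)&\leq F(x)\Big(\Delta u(x)+\sum_{e\ni x}du(e)^2\Big)\\
&\leq F(x)\sum_{e\ni x,\ e\ \mathrm{active}}du(e)^2\\
&\lesssim r^{\beta-1}\sum_{e\ni x,\ e\ \mathrm{active}}|dF(e)|\,.
\end{aligned}
$$
The last step uses \eqref{du} and the fact that $|dF(e)|\sim F(x)|du(e)|$. By Lemma \ref{lit}, these points $x$ contribute at most $C\,M^p\,r^{\beta-1}J$ to the sum in \eqref{dynkin}. In view of \eqref{small}, this is at most $J$ when $r$ is large.

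In $B_{r+1}$ one has $F\lesssim\ee^{-\lambda g_*}$, and so $\Delta F\leq C\ee^{-\lambda g_*}$ in $B_r$. Since $\ell_T\leq M$, we deduce from \eqref{dynkin} that
$$
\EE\,F(X_T)\lesssim M\,r^d\,\ee^{-\lambda g_*}\,.
$$
But $F(x)\geq\ee^{-\lambda g_*/2}$ for $|x|=R$, and therefore
\begin{equation}\label{exit}
\PP\big(|X_T|=R\big)\lesssim M\,r^d\,\ee^{-\lambda g_*/2}\,.
\end{equation}
The right-hand side tends to $0$, because $\lambda g_*\sim r^\beta$. Now \eqref{localtime} and \eqref{exit} show that $\PP(X_T=o)\geq1/2$ for large $r$, and the proposition follows.
\end{proof}

We next put infinitely many annuli together. Fix numbers $\varepsilon_k\in(0,1/(10d)]$, $k\geq1$. We shall choose integers
$$
r_1<R_1<\rho_1<r_2<R_2<\rho_2<\dots\,,\qquad R_k=\kappa r_k\,,
$$
in such a way that Proposition \ref{barrier} applies to each pair $\varepsilon_k,r_k$. Let $\alpha_k$ be the resulting tilt, and define the sets of states
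$$
\begin{aligned}
\mathcal D_k&=\{(x,\eta):\ |x|\leq R_k,\ \text{all lamps outside }E_{R_k}\text{ are off}\}\,,\\
\mathcal C_k&=\{(x,\eta):\ |x|=\rho_k,\ \text{all lamps outside }E_{\rho_k}\text{ are off}\}\,.
\end{aligned}
$$
For each $i\geq0$ we introduce a conductance $c^{(i)}$. If the neighbouring states $\omega,\omega'$ differ by a move across $e$, we set
\begin{equation}\label{global}
c^{(i)}(\omega,\omega')=\begin{cases}
c_{\alpha_k}(\omega,\omega')&\text{if }e\in U_{r_k}\text{ and }\omega,\omega'\in\mathcal D_k\text{ for some }k>i\\
c_0(\omega,\omega')&\text{otherwise.}
\end{cases}
\end{equation}
Let $\PP^{(i)}_\omega$ be the law of the corresponding walk started at $\omega$. We shall prove that $c^{(0)}$ is Liouville; the other $c^{(i)}$ are auxiliary. Notice that for $i\leq k$, the walks given by $c^{(i)}$ and $c^{(k)}$ have the same jump rates at every state outside $\mathcal D_k$.

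\begin{lemma}\label{escape}
For $\omega\in\mathcal C_k$,
$$
\PP^{(k)}_\omega\big(\omega_t\in\mathcal D_k\text{ for some }t\big)\leq C\,R_k^{d/2}\,(\rho_k-R_k)^{-1/q}\,,
$$
where $C$ does not depend on $k$, on the radii or on the $\varepsilon_j$.
\end{lemma}
\begin{proof}
Let $\zeta_t$ be the restriction of $\eta_t$ to $E\setminus E_{R_k}$. Under $c^{(k)}$, each edge of $E_{R_k}$ is crossed at total rate $1$, and its lamp has no influence on the other rates. Thus $(X_t,\zeta_t)$ is itself the walk on a network. In this network the total conductance at a vertex is at most $4m$, and $\mathcal D_k$ becomes a set $D$ with $|B_{R_k}|$ elements. For each fixed $\zeta$, the vertices $(x,\zeta)$ span a copy of the Cayley graph of $H_0$ with conductances at least $p_0$.

Let $v$ be the probability of hitting $D$ before leaving some finite set containing $D$, as a function of the starting point. By the Dirichlet principle, the energy of $v$ is no larger than that of the indicator function of $D$, which is at most $4m|B_{R_k}|$. Applying \eqref{sobolev} for each $\zeta$, we get
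$$
\|v\|_q^2\leq\sum_\zeta\|v(\cdot,\zeta)\|_q^2\lesssim R_k^d\,.
$$
Assume that $v(x,\zeta)=s>0$ and $|x|=\rho_k$. By the maximum principle, the connected component of $\{v\geq s\}$ containing $(x,\zeta)$ meets $D$, and so it has at least $\rho_k-R_k$ vertices. Hence $s\,(\rho_k-R_k)^{1/q}\lesssim R_k^{d/2}$. The lemma follows when the finite set increases to the whole network.
\end{proof}

The radii can now be chosen recursively. Given $r_k$, we take $\rho_k$ so large that the bound in Lemma \ref{escape} is at most $1/k$. Writing $d_{TV}$ for the total variation distance, we then have
\begin{equation}\label{close}
d_{TV}\big(\PP^{(i)}_\omega,\PP^{(k)}_\omega\big)\leq\frac1k\qquad\forall\,\omega\in\mathcal C_k,\quad i\leq k\,.
\end{equation}
Then we take $t_k$ so large that the continuous-time simple random walks on $H_0$ from any two points of $B_{\rho_k}$ have laws at time $t_k$ within distance $1/k$. Finally, $r_{k+1}>\rho_k$ is taken so large that Proposition \ref{barrier} applies, and that such a walk reaches $\{|x|=r_{k+1}\}$ by time $t_k$ with probability at most $1/k$.

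Let $\tau_k$ be the first time at which $|X_t|=\rho_k$. It is almost surely finite, since all crossing rates are bounded above and below. For a given starting state, $\omega_{\tau_k}\in\mathcal C_k$ as soon as $k$ is large.

\begin{lemma}\label{recurrent}
For all $i\geq0$ and $\omega\in\Omega$, the process $X$ crosses every edge of $E$ infinitely often, $\PP^{(i)}_\omega$-almost surely.
\end{lemma}
\begin{proof}
The walk given by $c^{(k)}$ and started in $\mathcal C_k$ stays in $\mathcal D_{k+1}$ until $|X_t|=R_{k+1}$. Up to that time it is the walk associated with the tilt $\alpha_{k+1}$, and Proposition \ref{barrier} applies to it. By \eqref{close}, for large $k$ the $\PP^{(i)}_\omega$-probability that $X$ visits $o$ between $\tau_k$ and $\tau_{k+1}$, given the past at time $\tau_k$, is thus at least $1/2-1/k$. The conditional Borel--Cantelli lemma shows that $X$ returns to $o$ infinitely often. After each return, it follows any prescribed finite path from $o$ with probability bounded away from $0$, and the assertion follows.
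\end{proof}

We are ready to prove part (i) of Theorem \ref{main}.

\begin{proof}
Let $h$ be harmonic for $c^{(0)}$, with $0\leq h\leq1$. We claim that
\begin{equation}\label{osc}
|h(\omega)-h(\omega')|\leq\frac5k\qquad\forall\,\omega,\omega'\in\mathcal C_k\,.
\end{equation}

Consider the walks given by $c^{(k)}$ and started at $\omega$ and $\omega'$. Let $E'$ be the finite set of edges with an endpoint in $\{|x|<r_{k+1}\}$. These edges are never tilted under $c^{(k)}$, so the positions are simple random walks until they reach $\{|x|=r_{k+1}\}$. By the choice of $t_k$ and $r_{k+1}$, we can couple the two walks so that, with probability at least $1-3/k$, they have at time $t_k$ the same position and no lit lamp outside $E'$.

The position, together with the lamps outside $E'$, forms a Markov chain under $c^{(k)}$. On the event just described, we let this chain be the same for the two walks after time $t_k$. Given its trajectory, the lamps of the edges $e\in E'$ evolve as independent chains with transition matrix $\nu$, each making one step whenever $e$ is crossed. By Lemma \ref{recurrent}, all these numbers of steps tend to infinity. It then follows from \eqref{merge} and dominated convergence that
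$$
\limsup_{t\to\infty}\;d_{TV}\big(\PP^{(k)}_\omega(\omega_t\in\cdot\,),\,\PP^{(k)}_{\omega'}(\omega_t\in\cdot\,)\big)\leq\frac3k\,.
$$
Because of \eqref{close}, the same holds for $\PP^{(0)}$, with the bound $5/k$. Since $h(\omega)=\EE^{(0)}_\omega h(\omega_t)$ for all $t$, the claim \eqref{osc} follows.

Now take any two states. For large $k$, optional stopping at $\tau_k$ expresses the values of $h$ at both of them as averages of its values on $\mathcal C_k$. These averages differ by at most $5/k$, and so $h$ is constant.

The ratio $c^{(0)}/c_0$ takes only the values $1$ and $(1\pm\varepsilon_k)^{-1}$, which are as close to $1$ as we wish. With the choice of $\nu$ made after \eqref{cond}, this ratio is the required conductance on the Cayley graph of $G_0$. If $A$ is finite, so is each set $\mathcal D_k$, and the ratio tends to $1$ at infinity provided that $\varepsilon_k\to0$.
\end{proof}

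\begin{remark}
Some assumption on the base group is needed here. Replace $H_0$ by a nonamenable group, whose simple random walk has spectral radius $\varrho<1$, and take any conductances in $[1-\varepsilon,1+\varepsilon]$ on the corresponding Cayley graph of $A^m\wr H_0$. The probability that the position is at a given point after $n$ jumps is at most $(p\varrho)^n$, with $p$ as in Lemma \ref{lit}. If $p\varrho<1$, each lamp therefore has a final value, which for a distant starting position equals the initial value with probability close to $1$. The network is then not Liouville.
\end{remark}

\section{Proof of part $(ii)$ of Theorem \ref{main}}\label{second}

In Sections \ref{tilt} and \ref{first}, the proof that $c^{(0)}$ is Liouville did not use any translation invariance of $\nu$. This allows us to iterate the construction.

\begin{definition}
A network whose vertex set is a finitely generated group is \emph{admissible} if its conductances take finitely many values, all rational, and its graph metric is bi-Lipschitz equivalent to a left-invariant word metric.
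\end{definition}

An admissible network has bounded degree, and every Cayley graph is admissible.

\begin{proposition}\label{iterate}
If $A$ carries an admissible Liouville network, then so does $A\wr H$.
\end{proposition}
\begin{proof}
Let $c_A$ be the conductance on $A$, and let $K$ be an integer at least twice the largest total conductance at a vertex. Set $\nu(a,b)=c_A(a,b)/K$ for $a\neq b$, and define $\nu(a,a)$ so that $\nu$ is stochastic. Then $\nu$ has the same harmonic functions as $c_A$, and it satisfies \eqref{nu} for some $p_0>0$.

We apply the construction of Section \ref{first} with $\varepsilon_k=1/(10d)$ for all $k$. This gives a Liouville network $c^{(0)}$ on $G_0$, whose conductances take finitely many rational values. Each of its moves changes the position by a generator and one lamp by a bounded distance in $A$. Conversely, a generator of $G_0$ can be realized by a bounded number of moves. Indeed, one can cross an edge back and forth to move its lamp along a path in $A$, and one can also cross it without changing the lamp. So the network is admissible.

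Write $G=A\wr H$ as a disjoint union of cosets $G_0\xi_j$, $j=1,\dots,m$, with $\xi_1$ the identity. For $\omega\in G_0$ and $j\geq2$, join $\omega\xi_j$ to $\omega$ by an edge of conductance $1$. The resulting network on $G$ is admissible. A harmonic function on it takes the same value at $\omega\xi_j$ as at its only neighbour $\omega$, and so its restriction to $G_0$ is harmonic for $c^{(0)}$. If bounded, the function is therefore constant.
\end{proof}

To finish the proof of Theorem \ref{main}\,(ii), we apply Proposition \ref{iterate} repeatedly, and obtain an admissible Liouville network on each of the groups in the statement. After multiplication by a common factor, its conductances are bounded positive integers. Replace each edge of conductance $n$ by $n$ paths of length two with distinct midpoints. The result is a graph of bounded degree, quasi-isometric to the group. At each midpoint, a harmonic function on this graph equals the mean of its values at the two ends, and hence its restriction to the original vertices is harmonic for the network. The graph is thus Liouville, which ends the proof of Theorem \ref{main}.

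\begin{thebibliography}{VSC}

\bibitem[B]{B} I.~Benjamini, \emph{Instability of the Liouville property for quasi-isometric graphs and manifolds of polynomial volume growth}, J. Theoret. Probab. \textbf{4} (1991), 631--637.

\bibitem[BK]{BK} I.~Benjamini and G.~Kozma, \emph{Nonamenable Liouville graphs}, arXiv:1010.3365.

\bibitem[BR]{BR} I.~Benjamini and D.~Revelle, \emph{Instability of set recurrence and Green's function on groups with the Liouville property}, arXiv:math/0310258.

\bibitem[BW]{BW} I.~Benjamini and D.B.~Wilson, \emph{Excited random walk}, Electron. Comm. Probab. \textbf{8} (2003), 86--92.

\bibitem[D]{D} Y.~Derriennic, \emph{Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires}, Ann. Inst. H. Poincar\'e Sect. B \textbf{12} (1976), 111--129.

\bibitem[E]{E} A.~Erschler, \emph{Poisson--Furstenberg boundary of random walks on wreath products and free metabelian groups}, Comment. Math. Helv. \textbf{86} (2011), 113--143.

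\bibitem[Go]{Go} A.~Gournay, \emph{Harmonic projections, recurrent extensions and stability of the Liouville property}, arXiv:2602.00187.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

\bibitem[HS]{HS} W.~Hebisch and L.~Saloff-Coste, \emph{Gaussian estimates for Markov chains and random walks on groups}, Ann. Probab. \textbf{21} (1993), 673--709.

\bibitem[KV]{KV} V.A.~Kaimanovich and A.M.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem[LP]{LP} R.~Lyons and Y.~Peres, \emph{Poisson boundaries of lamplighter groups: proof of the Kaimanovich--Vershik conjecture}, J. Eur. Math. Soc. \textbf{23} (2021), 1133--1160.

\bibitem[L]{L} T.~Lyons, \emph{Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains}, J. Differential Geom. \textbf{26} (1987), 33--66.

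\bibitem[VSC]{VSC} N.Th.~Varopoulos, L.~Saloff-Coste and T.~Coulhon, \emph{Analysis and geometry on groups}, Cambridge Tracts in Mathematics 100, Cambridge University Press, 1992.

\bibitem[Z]{Z} M.P.W.~Zerner, \emph{Multi-excited random walks on integers}, Probab. Theory Related Fields \textbf{133} (2005), 98--122.

\end{thebibliography}

\end{document}
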